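\documentclass[10pt]{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Lifting the multipliers of a JB$^*$-algebra]{On lifting the multipliers of a JB$^*$-algebra by means of a Lyapunov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fern\'andez-Polo, Garc\'es, Li and Peralta proved that a Jordan $^*$-epimorphism from a $\sigma$-unital JB$^*$-algebra extends to a J-strict continuous Jordan $^*$-epimorphism between the multiplier algebras. We give a short proof which involves no induction and does not use the completeness of the strict topology. A multiplier is lifted by choosing positive preimages of two positive elements and solving one linear equation $h\circ x=a$. The versions for triple homomorphisms and orthogonality preserving operators follow. Independently, we give short proofs of the same authors' descriptions of the J-strict completion and the J-strict dual.
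\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The multiplier algebra of the C$^*$-algebra $C_0(X)$ is the algebra of bounded continuous functions on $X$. For $\sigma$-compact $X$, Tietze's extension theorem therefore says that the multipliers of a quotient of $C_0(X)$ can be lifted. G.~K. Pedersen showed that this remains true for every $\sigma$-unital C$^*$-algebra (see \cite[Theorem 10]{PedSAW}, \cite[Proposition 3.12.10]{Ped} and \cite[Proposition 6.8]{Lance}). Without a countability hypothesis it is false \cite[3.12.11]{Ped}.\smallskip

This note concerns the Jordan version of Pedersen's theorem, and we first fix the terminology. A \emph{Jordan algebra} has a commutative bilinear product such that $a^2\circ(a\circ b)=a\circ(a^2\circ b)$. We write $M_a(b)=a\circ b$ and $U_a=2M_a^2-M_{a^2}$. A \emph{JB$^*$-algebra} is a complex Jordan-Banach algebra $\fA$ with an involution for which $\|U_a(a^*)\|=\|a\|^3$. Any C$^*$-algebra is an example, with $a\circ b=\frac12(ab+ba)$ and $U_a(b)=aba$. We call $\fA$ \emph{$\sigma$-unital} if it has a countable approximate unit. The bidual $\fA^{**}$ is a JB$^*$-algebra with a unit $\one$, and C.~M. Edwards \cite{Ed80} showed that
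$$M(\fA)=\{x\in\fA^{**}: x\circ\fA\subseteq\fA\}$$
is a unital JB$^*$-subalgebra of it, the \emph{multiplier algebra} of $\fA$. The seminorms $x\mapsto\|x\circ b\|$, with $b\in\fA$, define the \emph{J-strict topology} of $M(\fA)$.\smallskip

This topology was introduced by F.~J. Fern\'andez-Polo, J.~J. Garc\'es, L. Li and A.~M. Peralta, whose study of it leads up to the following result \cite[Theorem 4.4]{FGLP}: \emph{if $\fA$ is $\sigma$-unital, every Jordan $^*$-homomorphism from $\fA$ onto a JB$^*$-algebra $\fB$ extends to a J-strict continuous Jordan $^*$-homomorphism from $M(\fA)$ onto $M(\fB)$.} Their proof, the only earlier one we know of in the Jordan setting, follows Pedersen's scheme. A multiplier is approximated by an increasing sequence. The terms are lifted inductively, and each lift is corrected by an element of the kernel so that the lifted sequence is J-strict Cauchy. This requires a lifting theorem for order intervals, a density lemma and a formula for quotient norms \cite[Theorem 4.1, Lemmas 4.2 and 4.3]{FGLP}. It also requires the J-strict completeness of $M(\fA)$, which is obtained there from results on triple derivations.\smallskip

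Our proof uses none of these tools. Its model is a commutative formula. Let $z$ be a real continuous function with $|z|<1$ on a closed subset $Y$ of $X$, and let $k\in C_0(Y)$ be strictly positive. If $f_\pm\in C_0(X)$ are strictly positive extensions of $k(1\pm z)$, then $(f_+-f_-)/(f_++f_-)$ is a bounded continuous extension of $z$. Without commutativity two obstacles appear. The first is to make sense of the quotient. In Section~\ref{s division} we show that the equation $h\circ x=a$ has exactly one solution in $M(\fA)$ when $h$ is strictly positive and $-h\le a\le h$. The second is that $k\circ(\one\pm z)$ need not be positive. It is positive as soon as $U_z(k)\le k$, and a geometric series provides such a $k$. The whole proof consists of Lemma~\ref{l tail}, Proposition~\ref{p division} and Theorem~\ref{t main}. It applies in particular to C$^*$-algebras, for which Jordan and associative multipliers coincide \cite{Ed80}.\smallskip

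The ingredients have a long history. The integral which solves the Lyapunov equation $hx+xh=2a$ is classical (see \cite{Heinz} and the survey \cite{BhRo}), and so is the series which solves Stein's equation $k-zkz=k_0$. Pedersen studied the former equation for Hilbert space operators in \cite{Ped76}, and its solvability under an order bound is akin to Sakai's linear Radon--Nikodym theorem (see \cite{VD}). The estimate in Lemma~\ref{l tail} occurs in the proof of \cite[Proposition 3.7]{FGLP}, and Dini's theorem is used in the same way in \cite{Ed80}. What appears to be new is the use of the two equations to lift multipliers.\smallskip

Section~\ref{s lifting} also contains the versions of the theorem for triple homomorphisms and orthogonality preserving operators \cite[Proposition 4.5 and Corollary 4.6]{FGLP}. Section~\ref{s completion} is not needed for any of this. There we reprove \cite[Theorems 2.2 and 3.6]{FGLP}, the Jordan versions of the theorems of R.~C. Busby \cite{Busby} and D.~C. Taylor \cite{Taylor}, without triple derivations and without Cohen's factorization theorem.

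\section{Division by a strictly positive element}\label{s division}

Besides functional calculus, we use the following standard facts about a JB$^*$-algebra $\fA$ (see \cite{AS,HOS,Wright}).

\begin{enumerate}[(F1)]
\item The product of $\fA^{**}$ is separately weak$^*$ continuous, its involution is weak$^*$ continuous, and its positive cone is weak$^*$ closed. There are increasing approximate units of positive contractions in $\fA$, and they converge weak$^*$ to $\one$.
\item We have $U_{U_v(y)}=U_vU_yU_v$ \cite[2.4.18]{HOS}. For self-adjoint $v$ the operator $U_v$ is positive \cite[Proposition 3.3.6]{HOS}, and hence $\|U_v(y)\|\le\|v\|^2\|y\|$ for self-adjoint $y$.
\item (Shirshov--Cohn) The JB$^*$-subalgebra of $\fA^{**}$ generated by $\one$ and two self-adjoint elements is isometrically isomorphic to a unital JB$^*$-subalgebra of a C$^*$-algebra \cite[Corollary 2.2]{Wright}.
\end{enumerate}

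Let $x\in\fA^{**}$ be self-adjoint and let $b\geq0$. In the C$^*$-algebra given by (F3) we have $\|x\circ b\|\le\|xb\|\le\|b\|^{1/2}\|xb^{1/2}\|$. Computing $\|xb^{1/2}\|^2$ in two ways gives the well-known relations
\begin{equation}\label{eq basic}
\|x\circ b\|^2\le\|b\|\,\|U_x(b)\|,\qquad \|U_x(b)\|=\|U_{b^{1/2}}(x^2)\|.
\end{equation}

\begin{lemma}\label{l tail}
Let $(w_\lambda)$ be a decreasing net of positive contractions in $M(\fA)$ with weak$^*$ limit $0$, and put $v_\lambda=w_\lambda^{1/2}$. Then $\|U_{v_\lambda}(y)\circ b\|\to0$ for all $y\in\fA^{**}$ and $b\in\fA$.
\end{lemma}

\begin{proof}
By linearity we may suppose that $y$ is a self-adjoint contraction and $b$ is a positive contraction. By \eqref{eq basic} and (F2),
$$\|U_{v_\lambda}(y)\circ b\|^2\le\|U_{v_\lambda}U_yU_{v_\lambda}(b)\|\le\|U_{v_\lambda}(b)\|=\|U_{b^{1/2}}(w_\lambda)\|.$$
The elements $U_{b^{1/2}}(w_\lambda)$ lie in $\fA$, so they are continuous functions on the weak$^*$ compact set of positive functionals on $\fA$ of norm at most one. They decrease pointwise to $0$. By Dini's theorem they tend to $0$ in norm.
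\end{proof}

A positive element $h\in\fA$ is \emph{strictly positive} if $\varphi(h)>0$ for each non-zero positive $\varphi\in\fA^*$. This property clearly passes to larger elements and to images under surjective Jordan $^*$-homomorphisms. If $(e_n)$ is a countable approximate unit, then $\sum_n2^{-n}e_n$ is strictly positive.

For strictly positive $h$, the elements $e^{-th}\in\one+\fA$ decrease weak$^*$ to $0$ as $t\to\infty$. Indeed, their limit is the complement $q$ of the range projection of $h$. For each positive $\varphi\in\fA^*$, the positive normal functional $\varphi U_q$ vanishes at $h$. It is therefore zero, and $\varphi(q)=\varphi U_q(\one)=0$.

\begin{proposition}\label{p division}
Let $h$ be a strictly positive element of a JB$^*$-algebra $\fA$.
\begin{enumerate}[$(a)$]
\item If $x\in\fA^{**}$ and $h\circ x=0$, then $x=0$.
\item If $a\in\fA$ and $-h\le a\le h$, then $a=h\circ x$ for some $x\in M(\fA)$.
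\end{enumerate}
\end{proposition}

\begin{proof}
For $t>0$ consider the operators
$$P_t=\exp(-tM_h),\qquad R_t=\int_0^tP_s\,ds$$
on $\fA^{**}$. They leave $\fA$ invariant, and
\begin{equation}\label{eq calculus}
M_hR_t=R_tM_h=I-P_t.
\end{equation}
In a C$^*$-algebra, $M_h$ is the mean of the commuting operators of left and right multiplication by $h$, so that $\exp(-tM_h)(y)=e^{-th/2}ye^{-th/2}$. Applying (F3) to $h$ and a self-adjoint $y$, we get $P_t=U_{e^{-th/2}}$ in general. In particular, $P_t$ and $R_t$ are positive. Moreover, \eqref{eq calculus} and Lemma~\ref{l tail}, with $w_t=e^{-th}$, give the norm limit
\begin{equation}\label{eq inversion}
x\circ b=\lim_{t\to\infty}R_t(h\circ x)\circ b\qquad(x\in\fA^{**},\ b\in\fA).
\end{equation}

$(a)$ By \eqref{eq inversion} we have $x\circ\fA=\{0\}$, and hence $x=x\circ\one=0$ by (F1).\smallskip

$(b)$ By positivity and \eqref{eq calculus},
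$$\pm R_t(a)\le R_t(h)=\one-e^{-th}\le\one,\qquad \pm P_t(a)\le P_t(h)=he^{-th}\le t^{-1}\one.$$
Thus $R_t(a)$ has a weak$^*$ cluster point $x\in\fA^{**}$ as $t\to\infty$, while $h\circ R_t(a)=a-P_t(a)$ tends to $a$. It follows that $h\circ x=a$. Finally, \eqref{eq inversion} shows that $x\circ b=\lim_tR_t(a)\circ b\in\fA$ for every $b\in\fA$.
\end{proof}

\section{The extension of surjective Jordan $^*$-homomorphisms}\label{s lifting}

We can now prove the main theorem.

\begin{theorem}\label{t main}
Let $\Phi:\fA\to\fB$ be a surjective Jordan $^*$-homomorphism between JB$^*$-algebras, where $\fA$ is $\sigma$-unital. Then $\Phi$ extends to a surjective J-strict continuous Jordan $^*$-homomorphism $\tilde\Phi:M(\fA)\to M(\fB)$.
\end{theorem}

\begin{proof}
The map $\Phi$ is contractive, and $\Phi^{**}$ is a Jordan $^*$-homomorphism by (F1). Let $\tilde\Phi$ be its restriction to $M(\fA)$. Since $\Phi$ is onto, the identity $\tilde\Phi(x)\circ\Phi(b)=\Phi(x\circ b)$, for $b\in\fA$, shows that $\tilde\Phi$ takes values in $M(\fB)$ and is J-strict continuous.\smallskip

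It remains to lift a self-adjoint $z\in M(\fB)$ with $\|z\|<1$. Take a strictly positive $h_0\in\fA$ and put
$$k=\sum_{n=0}^\infty U_z^{\,n}(\Phi(h_0)).$$
We have $U_z(\fB)\subseteq\fB$ because $z,z^2\in M(\fB)$. By (F2) the series converges to a positive element of $\fB$, and $k=\Phi(h_0)+U_z(k)$. Since $U_{\one\pm z}=I\pm2M_z+U_z$, it follows that
\begin{equation}\label{eq key}
\Phi(h_0)+U_{\one\pm z}(k)=2(k\pm k\circ z).
\end{equation}
The two elements $U_{\one\pm z}(k)$ of $\fB$ are positive, so they have positive preimages $c_\pm\in\fA$ (square a self-adjoint preimage of the square root). Set
$$f_\pm=\tfrac14(h_0+c_\pm),\qquad h=f_++f_-,\qquad a=f_+-f_-.$$
Then $h\ge\frac12h_0$ is strictly positive and $-h\le a\le h$. By \eqref{eq key},
$$\Phi(h)=k,\qquad\Phi(a)=k\circ z.$$
Proposition~\ref{p division}$(b)$ provides $x\in M(\fA)$ with $h\circ x=a$. Applying $\tilde\Phi$, we obtain $k\circ(\tilde\Phi(x)-z)=0$. As $k=\Phi(h)$ is strictly positive in $\fB$, Proposition~\ref{p division}$(a)$ gives $\tilde\Phi(x)=z$.
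\end{proof}

By \eqref{eq inversion}, the lift is given by the J-strict convergent integral
$$x=\int_0^\infty U_{e^{-th/2}}(a)\,dt.$$

We turn to two consequences. A \emph{triple homomorphism} is a linear map which preserves the triple product
$$\{a,b,x\}=(a\circ b^*)\circ x+(x\circ b^*)\circ a-(x\circ a)\circ b^*.$$
Such maps are contractive \cite[Lemma 1]{BDH}. For self-adjoint $a$ we have $\{a,a,x\}=a^2\circ x$, and the squares of self-adjoint elements span $\fA$. These two formulas show that $M(\fA)=\{x\in\fA^{**}:\{\fA,\fA,x\}\subseteq\fA\}$, and that the seminorms $x\mapsto\|\{a,b,x\}\|$, with $a,b\in\fA$, generate the J-strict topology. Thus the multipliers and their topology depend only on the triple product (compare \cite{BuChu} and \cite[Remark 2.6]{FGLP}).

\begin{corollary}\label{c triple}
Let $\Phi:\fA\to\fB$ be a surjective triple homomorphism between JB$^*$-algebras, where $\fA$ is $\sigma$-unital. Then $\Phi$ extends to a J-strict continuous triple homomorphism from $M(\fA)$ onto $M(\fB)$.
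\end{corollary}

\begin{proof}
The formula $\{a,a,x\}=a^2\circ x$ shows that $J=\ker\Phi$ is a closed Jordan ideal. Hence $J$ is self-adjoint and $\fA/J$ is a JB$^*$-algebra \cite[Proposition 3.4.13]{CR}. Write $\Phi=\Psi\pi$, where $\pi$ is the quotient map and $\Psi:\fA/J\to\fB$ is a triple isomorphism. By the preceding comments, the triple isomorphism $\Psi^{**}$ restricts to a J-strict homeomorphism from $M(\fA/J)$ onto $M(\fB)$. Compose it with the extension of $\pi$ given by Theorem~\ref{t main}.
\end{proof}

Two elements $x,y$ are \emph{orthogonal} if $\{x,y,\cdot\}=0$. For a unitary $r\in M(\fB)$, the product $x\circ_ry=\{x,r,y\}$ and the involution $x\mapsto\{r,x,r\}$ make $\fB$ into a JB$^*$-algebra $\fB(r)$ with the same triple product. As in \cite{FGLP}, the next result is deduced from a structure theorem of Garc\'es and Peralta \cite[Proposition 2.7]{GP}: every bounded linear surjection $\Phi:\fA\to\fB$ which preserves orthogonality has the form $\Phi(a)=g\circ_rS(a)$, where $r\in M(\fB)$ is unitary, $S:\fA\to\fB(r)$ is a surjective Jordan $^*$-homomorphism, and $g\in M(\fB)$ is positive, invertible and central in $\fB(r)^{**}$.

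\begin{corollary}\label{c OP}
Let $\Phi:\fA\to\fB$ be a bounded, surjective, orthogonality preserving operator between JB$^*$-algebras, where $\fA$ is $\sigma$-unital. Then $\Phi$ extends to a J-strict continuous orthogonality preserving operator from $M(\fA)$ onto $M(\fB)$.
\end{corollary}

\begin{proof}
Replacing $\fB$ by $\fB(r)$, we may suppose that $r=\one$. Since $g$ is central and self-adjoint, $(g\circ x)\circ b=g\circ(x\circ b)$ and $\{g\circ x,g\circ y,w\}=g^2\circ\{x,y,w\}$. So the operator $M_g$ on $M(\fB)$ is J-strict continuous and preserves orthogonality. It has the inverse $M_{g^{-1}}$, since $g^{-1}\in M(\fB)$ by functional calculus. The required extension is $M_g\tilde S$, with $\tilde S$ given by Theorem~\ref{t main}.
\end{proof}

\section{The completion and the dual with respect to the strict topology}\label{s completion}

In this section $\fA$ is an arbitrary JB$^*$-algebra and $(e_\mu)$ is an increasing approximate unit for it. Both theorems rest on one estimate. The associative identity in its proof comes from \cite[page 253]{BuChu}, and is also used in \cite[Lemma 2.3]{FGLP}.

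\begin{lemma}\label{l interval}
For each positive $c\in\fA$ there is a J-strict continuous seminorm $p_c$ on $M(\fA)$ such that $\|x\circ b\|\le p_c(x)$ whenever $x\in M(\fA)$, $b\in\fA$ and $0\le b\le c$.
\end{lemma}

\begin{proof}
Put $d=c^{1/4}$ and suppose first that $x$ is self-adjoint. In a C$^*$-algebra containing $x$ and $c$ as in (F3), we have $\|U_x(c)\|=\|xd^2\|^2$ and $xd^2=x\circ d^2+(x\circ d)d-d(x\circ d)$. By \eqref{eq basic} and the positivity of $U_x$,
$$\|x\circ b\|\le\|c\|^{1/2}\|U_x(c)\|^{1/2}\le\|c\|^{1/2}\big(\|x\circ d^2\|+2\|d\|\,\|x\circ d\|\big).$$
Splitting a general $x$ into real and imaginary parts, we see that twice the last expression is a suitable $p_c(x)$.
\end{proof}

\begin{theorem}\label{t completion}
$M(\fA)$ is J-strict complete, and $\fA$ is J-strict dense in it.
\end{theorem}

\begin{proof}
The topology is Hausdorff by (F1). Put $v_\mu=(\one-e_\mu)^{1/2}\in\one+\fA$. For $x\in M(\fA)$, the elements $x-U_{v_\mu}(x)$ lie in $\fA$, and they converge J-strictly to $x$ by Lemma~\ref{l tail}. This proves density.\smallskip

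Let $(z_\lambda)$ be a J-strict Cauchy net, and define a linear map $T:\fA\to\fA$ by $T(b)=\lim_\lambda z_\lambda\circ b$. If $T$ were unbounded, there would be positive contractions $b_n$ with $\|T(b_n)\|\ge4^n$. For $c=\sum_n2^{-n}b_n$, Lemma~\ref{l interval} would give $2^n\le\|T(2^{-n}b_n)\|\le\lim_\lambda p_c(z_\lambda)<\infty$ for all $n$, which is absurd. So $T$ is bounded, and we may put $z=T^{**}(\one)$.

The Jordan identity gives $b^2\circ T(b)=b\circ T(b^2)$ for $b\in\fA$. Substitute $b=e_\mu+sa$, with $a\in\fA$, and compare the coefficients of $s$:
$$e_\mu^2\circ T(a)+2(e_\mu\circ a)\circ T(e_\mu)=a\circ T(e_\mu^2)+2e_\mu\circ T(e_\mu\circ a).$$
Both $e_\mu$ and $e_\mu^2$ tend weak$^*$ to $\one$, because $0\le\one-e_\mu^2\le2(\one-e_\mu)$. Hence the bounded nets $T(e_\mu)$ and $T(e_\mu^2)$ tend weak$^*$ to $z$. Also $e_\mu\circ a\to a$ in norm. Taking weak$^*$ limits, we get $T(a)+2a\circ z=a\circ z+2T(a)$, that is, $T(a)=z\circ a$. Therefore $z\in M(\fA)$ and $z_\lambda\to z$ J-strictly.
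\end{proof}

For $x\in M(\fA)$, the operator $M_x$ on $\fA$ has norm $\|x\|$, since its bitranspose maps $\one$ to $x$. By the uniform boundedness principle, J-strict bounded sets are thus norm bounded. So the topology of uniform convergence on these sets is the usual norm topology of the J-strict dual.

\begin{theorem}\label{t dual}
Restriction to $\fA$ is a linear isometry from the space of J-strict continuous functionals on $M(\fA)$ onto $\fA^*$.
\end{theorem}

\begin{proof}
Restriction is injective by density. The canonical extension of $\varphi\in\fA^*$ to $M(\fA)\subseteq\fA^{**}$ has norm $\|\varphi\|$, so it suffices to show that this extension is J-strict continuous.

For each $\psi\in\fA^*$ we have $\psi M_{e_\mu}\to\psi$ weakly, by (F1). By Mazur's theorem there is a positive contraction $b\in\fA$ with $\|\psi-\psi M_b\|\le\frac14\|\psi\|$. Starting from $\varphi_0=\varphi$, we can therefore choose positive contractions $b_n$ such that the functionals $\varphi_{n+1}=\varphi_n-\varphi_nM_{b_n}$ satisfy $\|\varphi_n\|\le4^{-n}\|\varphi\|$. Then $\varphi=\sum_{n\ge0}\varphi_nM_{b_n}$ in norm. With $c=\sum_{n\ge0}2^{-n}b_n$, Lemma~\ref{l interval} yields, for all $x\in M(\fA)$,
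\[
|\varphi(x)|\le\|\varphi\|\sum_{n\ge0}4^{-n}\|x\circ b_n\|\le2\|\varphi\|\,p_c(x).\qedhere
\]
\end{proof}

\end{document}
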